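\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage{jheppub}
\newcommand{\s}{\slashed}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\title{\boldmath Power-aligned 2HDM at three loops: QCD logarithms in the Barr-Zee contribution to $(g-2)_{e,\mu}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In the power-aligned two-Higgs-doublet model, and in other flavor-conserving models with heavy scalars coupled to the top quark, the lepton magnetic moments are governed by top-loop Barr-Zee diagrams that have so far been evaluated at two loops. We derive all the logarithms of their three-loop QCD correction, $\alpha_s\ln^k(M^2/m_t^2)$ with $k=3,2,1$, at leading power in the heavy mass $M$ and for photon, $Z$ and $W$ exchange. Only an $M$-independent constant is left undetermined at this order. We also resum the leading and next-to-leading logarithms in closed form. At $M=2$~TeV the prediction lies about $20\%$ below the usual pole-mass evaluation. The corrections are lepton universal, so a power $n$ implies $|\delta a_e/\delta a_\mu|\simeq(m_e/m_\mu)^{1+n}$. This relation rules out the fit originally reported for the model, while $n=1/4$ and $n=1/3$ are compatible with the present muon data together with the caesium and rubidium electron data, respectively.}

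\begin{document}
\maketitle

\section{Introduction}

A two-Higgs-doublet model (2HDM) has no tree-level flavor-changing neutral currents if its two Yukawa matrices in each sector can be diagonalized together. They may be proportional~\cite{Pich}, or they may have unrelated eigenvalues~\cite{Penuelas,Botella18}. Li, Li, Li, Yang and Zhang~\cite{Li} proposed an intermediate option, the power-aligned 2HDM (pA2HDM) with $Y_2=Y_1^n$. They reported that degenerate scalars heavier than $1.7$~TeV account, within $1\sigma$ and in a correlated way, for the deviations known at the time,
\begin{align}\label{olddata}
\Delta a_\mu=(2.51\pm0.59)\times10^{-9},\qquad \Delta a_e=-(8.7\pm3.6)\times10^{-13}.
\end{align}
The data have since changed. The final Fermilab measurement~\cite{FNAL} agrees with the 2025 Standard Model (SM) prediction~\cite{WP25}. The electron result~\cite{Fan} depends on whether the fine-structure constant is taken from caesium~\cite{Parker} or rubidium~\cite{Morel}:
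\begin{align}\label{newdata}
\Delta a_\mu=38(63)\times10^{-11},\quad
\Delta a_e^{\rm Cs}=-102(26)\times10^{-14},\quad
\Delta a_e^{\rm Rb}=34(16)\times10^{-14}.
\end{align}

To turn such numbers into statements about the model, one needs the Barr-Zee diagrams~\cite{BZ} with a top-quark loop. They are completely known at two loops~\cite{Ilisie,Cherchiglia,Altmannshofer}. For a scalar of mass $M$ they grow as $L^2$, with $L=\ln(M^2/m_t^2)$, and this growth is understood as operator mixing in the SM effective field theory (SMEFT)~\cite{Panico,Fajfer,Davila}. A two-loop formula does not fix the scale or the scheme of the top mass and Yukawa coupling, and for TeV-scale $M$ the choice matters at the $20\%$ level. The three-loop QCD correction contains terms $\alpha_sL^3$, $\alpha_sL^2$ and $\alpha_sL$. The first is implicit in one-loop SMEFT running. The second could be assembled from the recently completed two-loop running (see ref.~\cite{Born} and references therein), although we are not aware that this has been done. The third would require a three-loop anomalous dimension.

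Here we obtain all three terms, for the scalar, pseudoscalar and charged Higgs bosons separately, and resum the first two towers to all orders. The single logarithm turns out to be as large as the double one and of opposite sign. We do not compute the non-logarithmic three-loop term, nor higher orders in the electroweak and Yukawa couplings.

We use the operator product expansion (OPE) in a soft-photon field, as developed for the $\langle VVA\rangle$ correlator in ref.~\cite{CMV}. The closest earlier calculation is Melnikov's~\cite{Melnikov}, which gives that correlator and its OPE at $\mathcal O(\alpha_s)$ for massive quarks. Through the axial Ward identity it contains our pseudoscalar correlator, and it also treats the matrix element of subsection~\ref{sec:soft}. We therefore claim no novelty for these two ingredients, which we derive independently and have not compared with that reference term by term. The neutral scalar correlator is a kinematic limit of the two-loop $H\to Z\gamma$ amplitude~\cite{GGK,Bonciani}, and related heavy-light correlators occur in light-cone sum rules~\cite{Janowski}. QCD logarithms have been resummed for bottom and charm loops attached to the $125$~GeV Higgs boson~\cite{Brod}. None of these works gives the heavy-Higgs dipole amplitude considered here.

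In section~\ref{sec:frame} we reduce the amplitude, to all orders in QCD, to an integral over a quark correlator. In section~\ref{sec:qcd} we compute the correlator, derive the three-loop and resummed formulae, and apply them to the pA2HDM. Section~\ref{sec:con} concludes.

\section{Barr-Zee diagrams: one correlator for all leptons}
\label{sec:frame}

In the Higgs basis the relevant interactions are
\begin{align}
-\mathcal L_Y=\bar Q_{3L}\big(y_t\tilde H_1+\Y_t\tilde H_2\big)t_R+\sum_l\bar E_{lL}\big(y_lH_1+\Y_lH_2\big)l_R+{\rm H.c.}
\end{align}
As in ref.~\cite{Li}, the couplings are real and the states $H$, $A$, $H^+$ of $H_2$ do not mix with the SM-like Higgs boson. We set $V_{tb}=1$ and neglect the bottom mass and Yukawa couplings. Power alignment means $|\Y_l|=y_l^n$, but we will not use this before subsection~\ref{sec:pheno}.

The top-loop contribution to $a_l$ is
\begin{align}\label{master}
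\delta a_l=-\frac{\alpha\,m_l\Y_l}{\pi^3}\left[\frac{\I_{S\gamma}+r_Z\I_{SZ}}{6M_H^2}+\frac{\I_{P\gamma}+r_Z\I_{PZ}}{6M_A^2}+\frac{\I_{CW}}{16s_W^2M_{H^+}^2}\right],
\end{align}
with $r_Z=(3-8s_W^2)(1-4s_W^2)/(32s_W^2c_W^2)$ and
\begin{align}\label{rep}
\I_{XV}=\int_0^\infty dQ^2\,\frac{M^2\,\W_X(Q^2)}{(Q^2+M^2)(Q^2+m_V^2)}.
\end{align}
Here $M=M_H,M_A,M_{H^+}$ for $X=S,P,C$. At lowest order $\W_X=\Y_t\,m\,W_X$, where $m$ is the top mass and, with $\bar y=1-y$,
\begin{gather}
W_S=\frac{Q^2}{2}\int_0^1dy\,\frac{1-2y\bar y}{m^2+y\bar yQ^2},\qquad
W_P=\frac{Q^2}{2}\int_0^1\frac{dy}{m^2+y\bar yQ^2},\nonumber\\
W_C=\frac{Q^2}{4}\int_0^1dy\,\frac{(3y-1)(1+y)}{m^2+\bar yQ^2}.\label{LO}
\end{gather}
Integrating over $Q^2$ returns the known two-loop functions~\cite{Ilisie,Cherchiglia}.

Eqs.~\eqref{master} and \eqref{rep} hold to all orders in $\alpha_s$. Gluons couple only to quarks, so they modify only the correlator of one Yukawa operator with one gauge current in the constant external field $F_{\mu\nu}$. At first order in $F$ this correlator has two transverse structures, $F_{\mu\nu}q_\nu$ and $\tilde F_{\mu\nu}q_\nu$, and both are already present in eq.~\eqref{LO}. The axial coupling of the $Z$ to quarks drops out by charge conjugation. The outer loop is therefore the same as at lowest order.

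It remains to dispose of the longitudinal $H^+$--$W^+$ mixing. We write it covariantly as $P_\mu f(P^2)$, with $P_\mu=-iD_\mu$ next to the $W$ field, so that it couples only to $D\cdot W$. In unitary gauge and a constant background, the $W$ field equation gives $D\cdot W\propto D\cdot j/m_W^2$, where $j$ is the lepton current. By the lepton equations of motion, $D\cdot j$ yields a term suppressed by the lepton mass and a contact term. The contact term shrinks the lepton propagator to a point and leaves a scalar bilinear, which is not a dipole. The same argument removes the $A$--$Z$ mixing.

Thus all QCD effects reside in three functions $\W_X$. They are independent of the lepton and of the renormalization scale. With complex or flavor-changing couplings, the same functions determine the top-loop contributions to the electron electric dipole moment and to $\mu\to e\gamma$.

\section{Dressing the top loop with gluons}
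\label{sec:qcd}

The logarithms of $M$ in eq.~\eqref{rep} are fixed by the behavior of $\W_X$ at $Q^2\gg m^2$. We compute this behavior at first order in
\begin{align}
x=C_F\,\frac{\alpha_s}{4\pi},\qquad C_F=\frac43,
\end{align}
including the non-logarithmic term.

\subsection{Separating the scales in a constant field}

We work in Euclidean space with $d=4-2\ep$, in Feynman gauge, and with $\int_p=\mu^{2\ep}e^{\gamma_E\ep}\int d^dp/\pi^{d/2}$. For a quark of charge $e$,
\begin{align}
[P_\mu,P_\nu]=ieF_{\mu\nu},\qquad \s P^2=P^2+e\Phi,\qquad \Phi=\tfrac i2F_{\mu\nu}\gamma_\mu\gamma_\nu .
\end{align}
Once the straight-line Schwinger phase is removed, functions of $P$ become functions of $p$. To first order in $F$ they multiply as $A\star B=AB+\frac i2eF_{\mu\nu}\,\partial_\mu A\,\partial_\nu B$, where the derivative shifts all momenta along the quark line. The propagator is
\begin{align}\label{prop}
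S(p)=\frac{m-i\s p}{\Delta_p}-e\,\frac{\{m-i\s p,\Phi\}}{2\Delta_p^2},\qquad \Delta_p=p^2+m^2 .
\end{align}

Two quark lines, of charges $e_1$ and $e_2$, join the scalar vertex to the gauge current. The leading power is linear in $m$, and we place the mass on line 1. In the charged channel line 2 is the bottom quark and $e_2/e_1=-1/2$. In the neutral channels $e_1=e_2$, and a mass on line 2 gives an equal contribution by charge conjugation. Removing the current vertex leaves a Dirac matrix, which with $k=p-q$ and $q^2=Q^2$ reads
\begin{align}\label{Mdef}
\mathcal M=\int_pS_1(p)S_2(k)+\dots=im\left[\s q\star f+\frac{u\,\{\Phi,\s q\}+w\,[\Phi,\s q]}{2Q^2}\right].
\end{align}
The star product in the first term carries the charge $e_1-e_2$, as section~\ref{sec:frame} requires. It shifts the coefficient of $[\Phi,\s q]$ read off from the diagrams by the ordering term
\begin{align}\label{order}
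\delta w=-(e_1-e_2)\,\frac{df}{d\ln Q^2}.
\end{align}

The vector current projects out $w$. The axial current, represented by three antisymmetrized Dirac matrices, projects out $u$ and needs the finite factor $Z_A=1-4x$~\cite{Larin}. Since line 2 is massless, chiral symmetry then identifies $u$ with the pseudoscalar-vector correlator as well. We write $u=e_1u_1+e_2u_2$, and likewise for $w$. In the normalization of eq.~\eqref{LO},
\begin{gather}
\W_S=-\Y_tm\,(w_1+w_2),\qquad \W_P=-\Y_tm\,(u_1+u_2),\nonumber\\
\W_C=-\Y_tm\left[\tfrac12(u_1+w_1)-\tfrac14(u_2+w_2)\right].\label{Wuw}
\end{gather}

The large-momentum expansion~\cite{Smirnov} has two terms of order $mF$. In the hard term all propagators are expanded in $m$. In the soft term part of line 1 has momentum of order $m$ and forms the tensor condensate, whose bare value $\tau_0$ we define by $\int_pS_1(p)\supset-e_1\Phi\,\tau_0$. All other regions are scaleless or carry higher powers of $m$. With $m_0=Z_mm$ and $Z_m=1-3x/\ep$, which also renormalizes $\Y_t$, we have
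\begin{align}
m\,u&=Z_AZ_m\left[m_0\big(u^{(1)}+x\,u^{(2)}\big)-e_1C_u\tau_0\right],\nonumber\\
m\,w&=Z_m\left[m_0\big(w^{(1)}+x\,w^{(2)}\big)-e_1C_w\tau_0\right].\label{OPE}
\end{align}
The superscripts count the loops of the hard term.

In hard integrals we set $Q=\mu=1$ and use
\begin{align}\label{bubble}
g(a,b)=\int_p\frac{1}{(p^2)^a(k^2)^b}=e^{\gamma_E\ep}\,\frac{\Gamma(\frac d2-a)\Gamma(\frac d2-b)\Gamma(a+b-\frac d2)}{\Gamma(a)\Gamma(b)\Gamma(d-a-b)},
\end{align}
with $G\equiv g(1,1)=1/\ep+2+(4-\pi^2/12)\ep+\dots$. Most numerators are strings of three momenta with one $\Phi$. Let $s_1=(v_2\cdot v_3)(v_1\cdot q)$, with $s_2$ and $s_3$ defined cyclically, and let $s=s_1-s_2+s_3$. Averaging over the directions transverse to $q$ gives the following contributions to $(u,w)$:
\begin{align}
\Phi\s v_1\s v_2\s v_3&\to(s,\,s),&
[\Phi,\s v_1]\s v_2\s v_3&\to\Big(\tfrac{4(s_3-s_2)}{d-1},\;2s_1+\tfrac{2(s_3-s_2)}{d-1}\Big),\nonumber\\
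\s v_1\s v_2\s v_3\Phi&\to(s,\,-s),&
\s v_1\s v_2[\Phi,\s v_3]&\to\Big(\tfrac{4(s_2-s_1)}{d-1},\;2s_3+\tfrac{2(s_1-s_2)}{d-1}\Big).\label{proj}
\end{align}
These four rules cover every position of $\Phi$. At one loop, eqs.~\eqref{prop}--\eqref{order} give $f^{(1)}=G/2$ and
\begin{align}\label{oneloop}
u^{(1)}=G\big[(1-\ep)e_1-\ep\,e_2\big],\qquad w^{(1)}=G\big[(1-\tfrac\ep2)e_1-\tfrac\ep2\,e_2\big].
\end{align}

\subsection{The soft top quark}
\label{sec:soft}

The one-loop correction to the propagator is $\delta S=-S\star\Sigma\star S$, with $\Sigma(p)=x\int_{p'}\gamma_\alpha S(p')\gamma_\alpha/(p-p')^2$. We take its trace with $\Phi$ and average over directions, using $\s p\Phi\s p\to p^2\Phi\,(d-4)/d$. With $m_0$ as the mass,
\begin{align}
\frac{\tau_0}{m_0}=\int_p\frac1{\Delta_p^2}+x\int_{p,p'}\frac1{(p-p')^2}\bigg[&\frac{(3d-8)\Delta_p-4(d-2)m_0^2-\frac4d(d-2)^2\,p\cdot p'}{\Delta_p^3\Delta_{p'}}\nonumber\\
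+&\frac{\frac2d(6-d)(d-2)\,p\cdot p'-(d-4)\big(m_0^2-\frac{d-4}{d}p^2\big)}{\Delta_p^2\Delta_{p'}^2}\bigg].\label{tadpole}
\end{align}
The second fraction comes from the $F$-dependent part of $\Sigma$, and the first from everything else. After $2p\cdot p'$ is replaced by $\Delta_p+\Delta_{p'}-2m_0^2-(p-p')^2$, we need only one-loop tadpoles and, at $m_0=\mu=1$, the standard integral
\begin{align}
\int_{p,p'}\frac{1}{\Delta_p^a\Delta_{p'}^b(p-p')^2}=\frac{e^{2\gamma_E\ep}\,\Gamma(a-1+\ep)\Gamma(b-1+\ep)}{(1-\ep)(a+b-3+2\ep)\Gamma(a)\Gamma(b)}.
\end{align}
Let $T=e^{\gamma_E\ep}\Gamma(\ep)(\mu^2/m_0^2)^\ep$. The two fractions give $T^2(1-\frac72\ep+\frac34\ep^2)$ and $T^2\ep$, up to terms that vanish as $\ep\to0$. Hence
\begin{align}
\tau_0=m_0\Big[T+xT^2\big(1-\tfrac52\ep+\tfrac34\ep^2\big)\Big]
=\Big(1-\frac x\ep\Big)\Big[\tau+\frac m\ep+xm\Big(\frac{7}{2\ep}-\frac1{\ep^2}\Big)\Big],
\end{align}
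where the $\overline{\rm MS}$ condensate is
\begin{align}\label{tau}
\tau(\mu)=m(\mu)\Big[\lambda_\mu+x\big(\lambda_\mu^2+\lambda_\mu+\tfrac34\big)\Big],\qquad \lambda_\mu=\ln\frac{\mu^2}{m^2(\mu)} .
\end{align}
It obeys $d\tau/d\ln\mu^2=-x\tau+(1+7x)\,m$.

The coefficients $C_{u,w}$ follow from four one-loop graphs in which both soft legs have zero momentum. Relative to the tree structure $\Phi\s q$, and in units of $xG$, they are
\begin{center}
\begin{tabular}{llcc}
\toprule
graph & integrand & $u$ & $w$\\
\midrule
self-energy of line 2 & see eq.~\eqref{dS} & $-(1-\ep)$ & $-(1-\ep)$\\
scalar vertex & $d\,(p\cdot k)\,\Phi\s q/(p^4k^2)$ & $d(1-\ep)$ & $d(1-\ep)$\\
current vertex & $\s p\gamma_\alpha\Phi\s q\gamma_\alpha\s k/(p^4k^2)$ & $1+\ep$ & $(1-\ep)(1-2\ep)$\\
box & $2\ep\,\s p\Phi\s p\s k/(p^6k^2)$ & $0$ & $-2\ep^2(1-\ep)$\\
\bottomrule
\end{tabular}
\end{center}
Because $\tau_0$ has a pole, the sums are needed through relative order $\ep^2$:
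\begin{align}\label{Cuw}
C_u=1+xG\,(4-4\ep+2\ep^2),\qquad C_w=1+xG\,(4-8\ep+2\ep^2).
\end{align}

\subsection{The hard two-loop coefficient}

There are three diagrams: a self-energy on either line, and a gluon exchanged between the lines. Through first order in $m$, the hard self-energy and the corrected propagator are
\begin{align}
\Sigma&=\frac{xG}{(p^2)^\ep}\Big\{i(1-\ep)\s p+dm+\frac{e\,\ep}{p^2}\Big[i(1+\ep)\{\s p,\Phi\}-2(1-2\ep)m\Phi\Big]\Big\},\nonumber\\
\delta S&=\frac{xG}{(p^2)^{1+\ep}}\Big\{i(1-\ep)\s p+2m-\frac{e}{p^2}\Big[\frac i2(1-3\ep-2\ep^2)\{\s p,\Phi\}\nonumber\\
&\hspace{4cm}+(2+5\ep+\ep^2)\,m\Phi+\ep(1-\ep)\,m\frac{\s p\Phi\s p}{p^2}\Big]\Big\}.\label{dS}
\end{align}
Inserting $\delta S$ into either line of eq.~\eqref{Mdef} leaves integrals of the form \eqref{bubble}.

For the exchange diagram, let $k'=p'-q$, $r=p'-p$ and $(D_1,\dots,D_5)=(p^2,k^2,p'^2,k'^2,r^2)$. Then
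\begin{align}\label{exch}
\mathcal M_{\rm ex}=-x\int_{p,p'}\frac{[S_1(p)\star\gamma_\alpha S_1(p')]\,[S_2(k')\gamma_\alpha\star S_2(k)]}{D_5}
=-imx\int_{p,p'}\frac{N}{D_1D_2D_3D_4D_5}.
\end{align}
The part of the first bracket linear in $m$ is $-im\,\mathcal G(p)\star(2p'_\alpha-\s r\gamma_\alpha)\star\mathcal G(p')$, where $\mathcal G(p)=1/p^2-e_1\Phi/p^4$ represents $1/\s P^2$. Contracting the index $\alpha$, and writing $aFb=a_\mu F_{\mu\nu}b_\nu$, we find
\begin{align}
N=B\s k&+e_1\left[\frac{N_1}{D_1}+\frac{N_3}{D_3}+\frac{N_{13}}{D_1D_3}\right]
+e_2\left[N_0+\frac{N_2}{D_2}+\frac{N_4}{D_4}+\frac{N_{24}}{D_2D_4}\right],
\end{align}
with
\begin{align}
B&=2(1-\ep)\s r\s k'+2\s k'\s p',\qquad N_0=2(1-\ep)\s r\Phi-\{\s p',\Phi\},\nonumber\\
N_1&=-\Phi B\s k+\s k'[\Phi,\s p]\s k,\nonumber\\
N_3&=2\s r(\s k'\Phi+\ep\,\Phi\s k')\s k-2\Phi\s k'\s p'\s k-\s k'[\Phi,\s p']\s k,\nonumber\\
N_2&=-\tfrac12B\{\s k,\Phi\}-(1-\ep)\s r[\Phi,\s k]\s k-[\Phi,\s k]\s p'\s k,\nonumber\\
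N_4&=\tfrac12B[\Phi,\s k']+(1+\ep)\s r\{\s k',\Phi\}\s k-\{\s k',\Phi\}\s p'\s k,\nonumber\\
N_{13}&=2i(pFp')B\s k,\qquad N_{24}=2i(k'Fk)B\s k .
\end{align}

The symmetries $(p,k)\leftrightarrow(p',k')$ and $(p,p')\leftrightarrow-(k,k')$ map the terms $N_1,\dots,N_4$ onto the single family
\begin{align}
K[R]=\int_{p,p'}\frac{R}{D_1^2D_2D_3D_4D_5}.
\end{align}
Every scalar product is linear in $1,D_1,\dots,D_5$. By eq.~\eqref{proj}, the entries of table~\ref{tab:K} are therefore all that is needed. We use the notation
\begin{align}
(c_0,c_1,c_2)\equiv G^2(c_0+c_1\ep+c_2\ep^2)+\mathcal O(\ep),\qquad z\equiv6\zeta_3 .
\end{align}
To obtain the table, substitute $2p\cdot q=D_1-D_2+1$ and $2p'\cdot q=D_3-D_4+1$. Any term in which a propagator is removed is a product or an iteration of one-loop integrals. The two exceptions follow from the triangle rule~\cite{IBP}: $K[D_1]=z$, and $(1-2\ep)K[1]=2g(2,1)^2-g(2,1)\,g(2+\ep,2)$. The term $N_0$ needs only the row $R=D_1$.

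\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
\toprule
$R$ & $K[R]$ & $K[2(p\cdot q)R]$ & $K[2(p'\cdot q)R]$\\
\midrule
$1$ & $(\frac12,-\frac52,\frac92)$ & $(0,0,z)$ & $(0,-2,6)$\\
$D_1$ & $(0,0,z)$ & $(0,0,z)$ & $(0,0,z)$\\
$D_2$ & $(\frac12,-\frac52,\frac92)$ & $(0,0,2)$ & $(0,-2,4)$\\
$D_3$ & $(-1,2,0)$ & $(0,2,2)$ & $(-1,3,1)$\\
$D_4$ & $(-\frac12,\frac32,-\frac32)$ & $(0,2,0)$ & $(0,1,0)$\\
$D_5$ & $(-1,2,0)$ & $(0,2,0)$ & $(-1,2,0)$\\
\bottomrule
\end{tabular}
\caption{\label{tab:K}Scalar integrals for the exchange diagram.}
\end{table}

The terms $N_{13}$ and $N_{24}$ are convergent and can be projected at $d=4$. Their $u$ projections are $+\frac43$ and $-\frac43$ times the Gram determinant of $q,p,p'$. Let $\xi_{1,2,3}$ be the cosines of the angles between these vectors, and let $\langle\cdots\rangle$ denote integration with weight $1/(D_1\cdots D_5)$. We expand $1/D_{2,4,5}$ in Gegenbauer polynomials~\cite{CKT}. The angular integral gives $1/j$ for a common degree $j-1$, and the radial one gives
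\begin{align}
J(a,b,c)=\frac{16(a+b+c)}{(a+b)(b+c)(c+a)}.
\end{align}
Omitting terms with a vanishing argument of $J$,
\begin{align}
8\langle\xi_1\xi_2\xi_3\rangle=\sum_{j\ge1}\frac1j\sum_{\pm\pm\pm}J(j\pm1,j\pm1,j\pm1)=6+6\sum_{j\ge2}\frac{6j^2-2}{j^3(j^2-1)}=2z .
\end{align}
The symmetry of $J$ makes the three $\langle\xi_i^2\rangle$ equal, and table~\ref{tab:K} gives their value, $K[(p\cdot q)^2]=(z-1)/2$. The Gram integral is thus
\begin{align}
\big\langle1-\xi_1^2-\xi_2^2-\xi_3^2+2\xi_1\xi_2\xi_3\big\rangle=\tfrac32 .
\end{align}

For the $w$ projections, define $\rho=[(p'\cdot q)D_1-(p\cdot q)(p\cdot p')]/D_3$. After the part odd under $p\leftrightarrow p'$ is dropped, $N_{13}$ gives $\frac43K[\rho(D_5-D_2)]$ and $N_{24}$ gives $\frac43K[\rho(D_5-D_1)]$. One-loop integrations and table~\ref{tab:K} yield
\begin{align}
K[\rho D_5]=K[\rho D_2]=\big(0,\tfrac34,-\tfrac12\big),\qquad K[\rho D_1]=\big(0,\tfrac34,\tfrac{3-z}4\big).
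\end{align}

Finally, the ordering term \eqref{order} equals $2\ep(e_1-e_2)f^{(2)}$, so only the poles of $f^{(2)}$ matter. The exchange diagram and the self-energies on lines 1 and 2 give, in this order,
\begin{align}\label{f2}
f^{(2)}=G^2\Big[\big(\tfrac54+\tfrac38\ep\big)+\big(\tfrac12+\tfrac34\ep\big)+\big(-\tfrac14+\tfrac18\ep\big)\Big]+\mathcal O(\ep^0).
\end{align}
All the hard two-loop contributions are collected in table~\ref{tab:hard}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clcc}
\toprule
charge & term & $u^{(2)}$ & $w^{(2)}$\\
\midrule
$e_1$ & $N_1$ & $(4,-10,16-z)$ & $(4,-10,\frac{44-4z}3)$\\
 & $N_3$ & $(1,0,5-z)$ & $(1,-4,\frac{25-2z}3)$\\
 & $N_{13}$ & $(0,0,-2)$ & $0$\\
 & self-energy, line 1 & $(1,\frac32,\frac54)$ & $(1,\frac32,\frac14)$\\
 & self-energy, line 2 & $(-1,2,-2)$ & $(-1,2,-2)$\\
 & ordering & $0$ & $(0,3,\frac52)$\\
 & total & $(5,-\frac{13}2,\frac{73}4-2z)$ & $(5,-\frac{15}2,\frac{95}4-2z)$\\
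\midrule
$e_2$ & $N_0$ & $(0,0,z)$ & $0$\\
 & $N_2$ & $(0,-4,0)$ & $(0,0,\frac{2z-10}3)$\\
 & $N_4$ & $(0,-1,-\frac{10+z}3)$ & $(0,0,\frac{z+4}3)$\\
 & $N_{24}$ & $(0,0,2)$ & $(0,0,\frac{5-z}3)$\\
 & self-energy, line 1 & $(0,-2,-2)$ & $0$\\
 & self-energy, line 2 & $(0,1,-3)$ & $0$\\
 & ordering & $0$ & $(0,-3,-\frac52)$\\
 & total & $(0,-6,\frac{2z-19}3)$ & $(0,-3,\frac{4z-17}6)$\\
\bottomrule
\end{tabular}
\caption{\label{tab:hard}Hard two-loop contributions. The overall minus sign of eq.~\eqref{exch} is included.}
\end{table}

We now insert everything into eq.~\eqref{OPE}. Apart from $-\tau/m$, the coefficient of $x$ in $u_1$ and $w_1$ is the sum of the counterterms acting on eq.~\eqref{oneloop}, the hard two-loop term and the soft term:
\begin{align}
u_1:\;&\Big[-\tfrac6{\ep^2}-\tfrac{10}\ep-16+\tfrac{\pi^2}2\Big]+\Big[\tfrac5{\ep^2}+\tfrac{27}{2\ep}+\tfrac{209}4-\tfrac{5\pi^2}6-2z\Big]+\Big[\tfrac1{\ep^2}-\tfrac7{2\ep}-10+\tfrac{\pi^2}3\Big],\nonumber\\
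w_1:\;&\Big[-\tfrac6{\ep^2}-\tfrac{9}\ep-18+\tfrac{\pi^2}2\Big]+\Big[\tfrac5{\ep^2}+\tfrac{25}{2\ep}+\tfrac{215}4-\tfrac{5\pi^2}6-2z\Big]+\Big[\tfrac1{\ep^2}-\tfrac7{2\ep}-2+\tfrac{\pi^2}3\Big].
\end{align}
For $u_2$ and $w_2$ there is no soft term, and the counterterms are $6/\ep+16$ and $3/\ep+6$. All poles cancel, and at $\mu=Q$ we obtain
\begin{align}
-u_1&=\frac\tau m-1+x\Big(12\zeta_3-\frac{105}4\Big),& -u_2&=1+x\Big(\frac{43}3-4\zeta_3\Big),\nonumber\\
-w_1&=\frac\tau m-\frac32+x\Big(12\zeta_3-\frac{135}4\Big),& -w_2&=\frac12+x\Big(\frac{53}6-4\zeta_3\Big).\label{uw}
\end{align}
With eqs.~\eqref{Wuw} and \eqref{tau} this gives, up to power corrections,
\begin{align}\label{Wfinal}
\W_X=\Y_t(Q)\,m(Q)\Big[\lambda_Q+c_X+x\big(\lambda_Q^2+\lambda_Q+h_X\big)\Big],
\end{align}
where
\begin{align}
c_S&=-1,& c_P&=0,& c_C&=-\frac{13}8,\nonumber\\
h_S&=8\zeta_3-\frac{145}6,& h_P&=8\zeta_3-\frac{67}6,& h_C&=14\zeta_3-\frac{841}{24}.\label{ch}
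\end{align}

The cancellation of poles ties the massless integrals of this subsection to the independent massive ones of the previous subsection. There are four further checks.
\begin{itemize}
\item At $x=0$, the four coefficients in eq.~\eqref{uw} reproduce separately the large-$Q^2$ limit of the $H^+W^-\gamma$ form factors of ref.~\cite{Ilisie}.
\item After renormalization, eq.~\eqref{f2} gives $df/d\ln Q^2=-\frac12(1+17x)$. This is the known factor $1+17\alpha_s/(3\pi)$ of the scalar correlator, as the Ward identity demands.
\item The leading logarithm of eq.~\eqref{Wfinal}, displayed in eq.~\eqref{poly} below, is a factor $1-5x\ln(Q^2/m^2)$. It agrees with the limit $m_Z\to m_H$ of eq.~(3.24) of ref.~\cite{GGK}.
\item Chirality requires the $\Phi$ term of $\mathcal G(p')$ to contribute equally to $u$ and $w$. In $d$ dimensions it gives $w-u=-4/\ep-10$. This is cancelled by $4/\ep+4$ from $Z_Au^{(1)}$ and by $6$ from the current vertex in the soft term, which tests the finite parts.
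\end{itemize}

\subsection{Three-loop logarithms and their resummation}

Let $\bar m=m(\bar m)$, $\lambda=\ln(Q^2/\bar m^2)$ and $L=\ln(M^2/\bar m^2)$. Both $m$ and $\Y_t$ run as $1-3x\lambda$, so that $\lambda_Q=(1+6x)\lambda$. Eq.~\eqref{Wfinal} becomes $\W_X=\Y_t(\bar m)\,\bar m\,\Pi_X(\lambda)$, with
\begin{align}\label{poly}
\Pi_X(\lambda)=\lambda+c_X+x\big[-5\lambda^2+(7-6c_X)\lambda+h_X\big].
\end{align}
In the variable $\lambda$, the heavy propagator in eq.~\eqref{rep} is the Fermi function $1/(1+e^{\lambda-L})$. In units of $\Y_t(\bar m)\bar m$, it multiplies $\theta(\lambda)\Pi_X(\lambda)$ plus a remainder that is independent of $M$ and falls exponentially as $\lambda\to\pm\infty$. The remainder contributes a constant. For a quadratic polynomial the Sommerfeld expansion terminates, so up to power corrections
\begin{align}\label{sommerfeld}
\I_{XV}=\Y_t(\bar m)\,\bar m\left[\int_0^Ld\lambda\,\Pi_X(\lambda)+\frac{\pi^2}6\,\Pi_X'(L)+{\rm const}\right].
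\end{align}
Substituting $\Y_t(\bar m)=\Y_t(M)(1+3xL)$, we arrive at our main result,
\begin{align}\label{main}
\boxed{\;
\begin{aligned}
\I_{XV}=\Y_t(M)\,\bar m\,\bigg\{&\frac{L^2}2+c_XL+b_{XV}\\
&+\frac{\alpha_s}{3\pi}\bigg[-\frac{L^3}6+\frac72L^2+\Big(h_X+3b_{XV}-\frac{5\pi^2}3\Big)L+\kappa_{XV}\bigg]\bigg\}.
\end{aligned}\;}
\end{align}
It holds up to terms of order $\alpha_s^2$ or $\bar m^2/M^2$, multiplied by logarithms. The constant $\kappa_{XV}$ does not depend on $M$ and is not determined here. The two-loop constants follow from eq.~\eqref{LO}:
\begin{gather}
b_{XV}=b_X-\int_0^\infty\frac{dQ^2}{Q^2}\,\frac{m_V^2\,W_X}{Q^2+m_V^2},\nonumber\\
b_S=2+\frac{\pi^2}6,\qquad b_P=\frac{\pi^2}6,\qquad b_C=\frac{29}{16}+\frac{\pi^2}3 .
\end{gather}
The dependence of the logarithms on $m_W/m_t$ and $m_Z/m_t$ is therefore exact.

The same ingredients resum the terms $\alpha_s^jL^{j+2}$ and $\alpha_s^jL^{j+1}$. By eq.~\eqref{uw}, the coefficient of $\tau$ has no $\mathcal O(\alpha_s)$ correction at $\mu=Q$. The end-point terms in eq.~\eqref{sommerfeld} are of order $\alpha_s^jL^j$. At next-to-leading logarithmic (NLL) accuracy we thus have
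\begin{align}\label{NLLint}
\I_X^{\rm NLL}=\int_0^Ld\lambda\;\Y_t(Q)\big[\tau(Q)+c_X\,m(Q)\big],\qquad \tau(\bar m)=0 .
\end{align}
With $a_s=\alpha_s/(4\pi)$, six flavors, and a dot for $d/d\ln\mu^2$, the evolution equations are
\begin{gather}
\dot a_s=-7a_s^2-26a_s^3,\qquad \dot m/m=\dot\Y_t/\Y_t=-4a_s-54a_s^2,\nonumber\\
\dot\tau=-\Big(\frac43a_s+\frac{86}3a_s^2\Big)\tau+\Big(1+\frac{28}3a_s\Big)m .
\end{gather}
The two-loop mass and tensor anomalous dimensions are taken from refs.~\cite{Tarrach,Gracey}, and the source term was derived below eq.~\eqref{tau}. With $\bar a_s=a_s(\bar m)$ and a constant $\hat m$, the NLL solution is $m=\hat m\,a_s^{4/7}(1+\frac{274}{49}a_s)$ and
\begin{align}
\tau=\hat m\,a_s^{\frac4{21}}\Big(1+\frac{166}{49}a_s\Big)\Big[\frac3{13}\Big(a_s^{-\frac{13}{21}}-\bar a_s^{-\frac{13}{21}}\Big)+\frac{575}{196}\Big(\bar a_s^{\frac8{21}}-a_s^{\frac8{21}}\Big)\Big].
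\end{align}
Since $d\lambda=-(1-\frac{26}7a_s)\,da_s/(7a_s^2)$ at this accuracy, eq.~\eqref{NLLint} is an integral of powers. In terms of $\eta=\alpha_s(M)/\alpha_s(\bar m)$,
\begin{align}\label{NLL}
\I_X^{\rm NLL}=\Y_t(M)\,\bar m\,\eta^{-\frac47}\left[\frac{F_0}{\bar a_s^2}+\frac{F_1+c_X\big(1-\eta^{\frac17}\big)}{\bar a_s}\right],
\end{align}
where
\begin{align}
F_0&=\frac1{26}\big(\eta^{-\frac67}-1\big)-\frac9{65}\big(\eta^{-\frac5{21}}-1\big),\nonumber\\
F_1&=\frac{774}{637}\Big[1-\eta^{\frac17}-\frac3{16}\big(1-\eta^{\frac{16}{21}}\big)\Big]
+\frac{575}{196}\Big[\frac35\big(\eta^{-\frac5{21}}-1\big)-1+\eta^{\frac17}\Big]-\frac{274}{49}(1+\eta)F_0 .
\end{align}
Expanding eq.~\eqref{NLL} reproduces the terms $L^2$, $L$, $\alpha_sL^3$ and $\alpha_sL^2$ of eq.~\eqref{main}. The remaining terms of eq.~\eqref{main} can be added without double counting.

\subsection{Consequences for the correlation of $\Delta a_{e,\mu}$}
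\label{sec:pheno}

Consider degenerate scalars with $M=2$~TeV, close to the lower bound derived in ref.~\cite{Li} from $B$-meson mixing. We take $\bar m=163$~GeV, $\alpha_s(\bar m)=0.1085$, $\alpha=1/128$ and $s_W^2=0.231$, so that $L=5.01$ and $b_{CW}=4.87$. For $\kappa_{XV}=0$, the bracket in eq.~\eqref{master} is
\begin{align}\label{number}
\frac{\Y_t(M)\,\bar m}{M^2}\,\big[\,6.81-0.15+0.62-0.64\,\big].
\end{align}
The four entries are the two-loop result and the terms $\alpha_sL^3$, $\alpha_sL^2$ and $\alpha_sL$. Stopping at $\alpha_sL^2$ would suggest an increase of $7\%$, which the single logarithm removes. The higher orders in eq.~\eqref{NLL} amount to about $-2\%$.

The unknown constant may be as large as the net correction in eq.~\eqref{number}. Passing to on-shell parameters shifts $\kappa_{XV}$ by $8(b_{XV}-c_X)$, which is $4\%$ of the total. We take this as an indication of the remaining QCD uncertainty, not as a bound.

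For $\Y_t=y_t$, QCD running gives $\Y_t(M)=0.79$, and eq.~\eqref{number} equals $0.86~{\rm TeV}/M^2$. The two-loop formula with $m_t=172.76$~GeV and $\Y_t=0.99$, the inputs of ref.~\cite{Li}, gives $1.12~{\rm TeV}/M^2$. The prediction is thus lowered by about $23\%$, to
\begin{align}\label{pred}
\delta a_\mu\simeq-5.7\times10^{-9}\,\Y_\mu,\qquad \delta a_e\simeq-2.8\times10^{-11}\,\Y_e .
\end{align}

The lepton enters eq.~\eqref{master} only through $m_l\Y_l$. This scaling was noted at two loops by Botella, Cornet-Gomez and Nebot~\cite{Botella20}, and section~\ref{sec:frame} extends it to all orders in QCD. With power alignment it gives
\begin{align}\label{ratio}
\left|\frac{\delta a_e}{\delta a_\mu}\right|=\left(\frac{m_e}{m_\mu}\right)^{1+n},
\end{align}
independently of the scalar masses and of $\kappa_{XV}$. The tau loop scales in the same way. For degenerate scalars the one-loop term is $\Y_l^2m_l^2/(32\pi^2M^2)$, which is below $1.3\times10^{-11}$ for the muon if $M\ge1.7$~TeV and $|\Y_\mu|\le1$. QED logarithms~\cite{Degrassi} change the ratio by a few percent.

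Eq.~\eqref{ratio} also follows from the two-loop formulae of ref.~\cite{Li}, and it is incompatible with the fit to eq.~\eqref{olddata} reported there. At the benchmark $n=1/10$ the ratio is $2.8\times10^{-3}$. Reaching the lower $1\sigma$ edge, $\delta a_\mu=1.92\times10^{-9}$, then forces $|\delta a_e|>5\times10^{-12}$, more than four times the largest allowed value.

No other power helps. The two $1\sigma$ intervals require a ratio below $6.5\times10^{-4}$, so that $n>0.37$ and $|\Y_\mu|<0.065$. The functions \eqref{LO} are positive, so the two-loop result decreases with $M$. Even with pole-mass inputs it is smaller than $10^{-8}|\Y_\mu|$ at $M=1.7$~TeV. Hence $\delta a_\mu<7\times10^{-10}$ throughout the claimed mass range, and the QCD corrections lower it further.

The present data, eq.~\eqref{newdata}, can be accommodated. Using $y_e=2.94\times10^{-6}$ and $y_\mu=6.07\times10^{-4}$ in eq.~\eqref{pred}, we find
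\begin{align}
n=\tfrac14,\quad \Y_e>0>\Y_\mu:&\qquad \delta a_e\simeq-1.1\times10^{-12},\quad \delta a_\mu\simeq9.0\times10^{-10},\nonumber\\
n=\tfrac13,\quad \Y_e,\Y_\mu<0:&\qquad \delta a_e\simeq+4.0\times10^{-13},\quad \delta a_\mu\simeq4.8\times10^{-10}.
\end{align}
Both lie within $1\sigma$ of $\Delta a_\mu$. The first is within $1\sigma$ of $\Delta a_e^{\rm Cs}$ and uses the signs allowed in ref.~\cite{Li}. The second is within $1\sigma$ of $\Delta a_e^{\rm Rb}$ and needs an overall sign in the lepton sector, $Y_2=-Y_1^{1/3}$. These are comparisons with the magnetic moments only. They are not evidence for the model, since $\Delta a_\mu$ is compatible with zero and the two electron values disagree.

\section{Conclusion}
\label{sec:con}

We have carried the heavy-Higgs top-loop Barr-Zee amplitude one order beyond its known two-loop form. At leading power, eq.~\eqref{main} gives the complete dependence of the three-loop QCD correction on the three scalar masses, and eq.~\eqref{NLL} resums its two leading towers. For scalars near $2$~TeV, the logarithms nearly cancel if the two-loop formula is written with $\Y_t(M)$ and $m_t(m_t)$ in the $\overline{\rm MS}$ scheme. The result is then about $20\%$ smaller than with on-shell inputs. A prediction better than a few percent will need the constant $\kappa_{XV}$, which depends on the correlators at $Q^2\sim m_t^2$, as well as the corrections from the top Yukawa coupling.

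In the pA2HDM these corrections rescale both moments by the same factor, so their ratio measures the power $n$ directly. This excludes the benchmark $n=1/10$ as an explanation of the earlier anomalies. The powers $1/4$ and $1/3$ remain compatible with current data, and a resolution of the caesium-rubidium discrepancy would discriminate between them.

\end{document}
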